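\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\itshape Proof: }}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Miura invariants, exponential waves and a short proof of the Arsie--Lorenzoni theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arsie and Lorenzoni proved that the eigenvalues of the Miura matrix of a system of evolutionary PDEs behave as scalars under Miura transformations. We prove their theorem in full generality by a single substitution, $\bu=\bc+e^x\xi$. To first order in $e^x$, the system becomes a linear ODE for $\xi$ whose matrix is the Miura matrix, and a Miura transformation becomes a linear change of $\xi$. The argument does not use the inverse transformation, so it also applies to non-invertible differential substitutions.
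\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns evolutionary systems for $n$ unknown functions $\bu=(u^1,\dots,u^n)$ of $x$ and $t$,
\begin{equation}\label{sys}
\begin{split}
u^i_t=X^i[\bu]={}&A^i_j(\bu)u^j_x+\epsilon\left(B^i_j(\bu)u^j_{xx}+B^i_{jk}(\bu)u^j_xu^k_x\right)\\
&+\epsilon^2\left(C^i_j(\bu)u^j_{xxx}+\dots\right)+\dots
\end{split}
\end{equation}
Here $\epsilon$ is a formal parameter, and square brackets indicate dependence on $\bu$ and on its derivatives $\bu_{(s)}=\p_x^s\bu$. The coefficient of $\epsilon^k$ is a differential polynomial, homogeneous of degree $k+1$ for the grading $\deg\bu_{(s)}=s$.

In the approach of Dubrovin and Zhang \cite{DZ}, two such systems are regarded as equivalent if they are related by a Miura transformation
\begin{equation}\label{Miura}
\bw=F[\bu]=F_0(\bu)+\sum_{k\ge1}\epsilon^kF_k(\bu,\bu_x,\dots),
\end{equation}
where $F_k$ is a homogeneous differential polynomial of degree $k$ and $F_0$ is a local diffeomorphism. To tell the equivalence classes apart one needs invariants. A useful supply comes from the \emph{quasilinear part} of \eqref{sys}, that is, from the terms which are linear in the derivatives. The relevant earlier work is the following.
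\begin{itemize}
\item For $n=1$, Arsie, Lorenzoni and Moro \cite[Theorem 2.1]{ALM} showed that each coefficient of the quasilinear part is a scalar. They split each expression into its quasilinear part and a remainder, and follow the remainders through the transformation and its inverse.
\item For arbitrary $n$, Arsie and Lorenzoni \cite[Theorem 2.2]{AL} showed that the eigenvalues of $A+Bp+Cp^2+\dots$ are scalars, and named them Miura invariants. Their proof is the only one for systems that we know of. It isolates the parts of \eqref{Miura} and of its inverse that can contribute to the quasilinear part, composes three differential operators and passes to their symbols. It then uses the auxiliary system $\bu_t=\bu_x$ to show that the two outer symbols are inverse to each other. They relate this use of symbols to the treatment of central invariants by Dubrovin, Liu and Zhang \cite{DLZ}.
\item More recently, the scalar invariants have been used in the study of double ramification hierarchies by Buryak and Rossi \cite{BR} and by Buryak, Xu and Yang \cite{BXY}.
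\end{itemize}

We give a shorter proof of the theorem of \cite{AL}. We evaluate the chain rule on the function $\bu=\bc+e^x\xi$, whose derivatives are all equal, and compare the coefficients of $e^x$. This requires no expansion of the inverse transformation, no composition of operators or of symbols, and no auxiliary system.

The principle behind the proof is classical: a change of coordinates conjugates the linearization of a vector field at an equilibrium. Testing differential polynomials on exponentials is also the idea of the symbolic calculus of Gel'fand and Dickey \cite{GD}, used in the symmetry approach by Mikhailov and Novikov \cite{MN}, among others. Our starting point is the observation, made in \cite[Section 2.1]{AL} after the theorem has been proved, that Miura invariants give the dispersion relations at constant solutions. We turn that observation into the proof.

Section \ref{secM} contains the theorem and its proof. Section \ref{secN} treats substitutions that are not invertible, and Section \ref{secC} collects some closing comments.

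\section{Miura invariants}\label{secM}

We take all coefficients to be smooth real functions on an open subset of $\R^n$; the holomorphic case is identical. Identities are understood order by order in $\epsilon$, and a series in $\epsilon$ is substituted into a coefficient by Taylor expansion. We assume neither integrability, nor conservation form, nor diagonalizability of $A$.

In the variables \eqref{Miura}, the system \eqref{sys} becomes a system $\bw_t=\tilde X[\bw]$ of the same type. By definition, $\tilde X$ is determined by the chain rule
\begin{equation}\label{chain}
\tilde X\big[F[\bu]\big]=\sum_{s\ge0}\frac{\p F}{\p\bu_{(s)}}\,\p_x^sX[\bu],
\end{equation}
where the $\p F/\p\bu_{(s)}$ are Jacobian matrices. This is an identity in $\bu,\bu_x,\dots$, so it holds for every function $\bu(x)$.

\begin{definition}[\cite{AL}]
The \emph{Miura matrix} of \eqref{sys} is the formal series
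$$M(\bu,p)=A(\bu)+B(\bu)p+C(\bu)p^2+\dots,$$
in which the coefficient of $p^k$ is the matrix multiplying $\epsilon^k\bu_{(k+1)}$ in \eqref{sys}. Its eigenvalues $\lambda_1(\bu,p),\dots,\lambda_n(\bu,p)$ are the \emph{Miura invariants}.
\end{definition}

The eigenvalues are taken with multiplicity, in an algebraic closure of the field $\R((p))$. We write $\tilde M$ and $\tilde\lambda_i$ for the corresponding objects of the transformed system.

\begin{theorem}[Arsie--Lorenzoni]\label{main}
Let \eqref{Miura} be a Miura transformation and let $G_0$ be the local inverse of $F_0$. For each $\bw$, the matrices $\tilde M(\bw,p)$ and $M(G_0(\bw),p)$ are conjugate over $\R[[p]]$. Hence, up to ordering,
$$\tilde\lambda_i(\bw,p)=\lambda_i(G_0(\bw),p),\qquad i=1,\dots,n.$$
In particular, the functions $\lambda_i$ are unchanged when $F_0=\mathrm{Id}$.
\end{theorem}

\begin{pf}
Put $z=e^x$. We use series in $\epsilon$ whose coefficients are smooth functions of $z$ near $z=0$, and write $\equiv$ for equality modulo $z^2$. This relation is preserved by $\p_x=z\p_z$.

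Let $\bu\equiv\bc+z\xi$, where $\bc$ is a point of the domain and $\xi\in\R[[\epsilon]]^n$. Then $\bu_{(s)}\equiv z\xi$ for all $s\ge1$. So a product of two derivatives is $\equiv0$, and the coefficient of a single derivative can be evaluated at $\bc$. Therefore
\begin{equation}\label{Xwave}
X[\bu]\equiv z\,M(\bc,\epsilon)\,\xi.
\end{equation}
Taylor's formula at $(\bc,0,0,\dots)$, where every $F_k$ with $k\ge1$ vanishes, gives
\begin{equation}\label{Fwave}
F[\bu]\equiv F_0(\bc)+z\,T\xi,\qquad
T=T(\bc,\epsilon):=\sum_{s\ge0}\frac{\p F}{\p\bu_{(s)}}(\bc,0,0,\dots).
\end{equation}

Now insert $\bu=\bc+z\xi$ in \eqref{chain}. By \eqref{Fwave}, the function $F[\bu]$ has the same shape as $\bu$, so \eqref{Xwave}, applied to $\tilde X$, computes the left side. On the right side, $\p_x^sX[\bu]\equiv zM(\bc,\epsilon)\xi$ for every $s\ge0$, and the Jacobian matrices add up to $T$ at $z=0$. Comparing the coefficients of $z$ for arbitrary $\xi$, we get
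\begin{equation}\label{inter}
\tilde M(F_0(\bc),\epsilon)\,T=T\,M(\bc,\epsilon).
\end{equation}
At $\epsilon=0$ the matrix $T$ is the Jacobian matrix of $F_0$ at $\bc$, so $T$ is invertible over $\R[[\epsilon]]$. It remains to take $\bc=G_0(\bw)$ and to rename $\epsilon$ as $p$.
\end{pf}

A system is called Miura trivial if some transformation \eqref{Miura} brings it to the form $\bw_t=\tilde A(\bw)\bw_x$. The Miura matrix of the latter is $\tilde A(\bw)$, so we recover the obstruction found in \cite{AL}.

\begin{corollary}
If one of the Miura invariants of \eqref{sys} depends on $p$, then the system is not Miura trivial.
\end{corollary}

\begin{remark}
\normalfont
Since $\p F_k/\p\bu_{(s)}$ has degree $k-s$, only the terms with $s=k$ survive in \eqref{Fwave}. Thus $T(\bc,p)=\sum_kp^k\,(\p F_k/\p\bu_{(k)})(\bc)$, and \eqref{inter} agrees with the transformation rule for $M$ obtained in the proof given in \cite{AL}.
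\end{remark}

\begin{remark}
\normalfont
Suppose that \eqref{chain} holds only modulo $\epsilon^{N+1}$, as happens in classifications up to a finite order. The same proof shows that the two characteristic polynomials agree modulo $p^{N+1}$. If $A(\bc)$ has distinct eigenvalues, each of them lifts uniquely to a root modulo $p^{N+1}$, so the Miura invariants agree to that order as well.
\end{remark}

\subsection{Miura invariants and dispersion relations}

The proof has a simple meaning. Let the amplitude $\xi$ depend on $t$. By \eqref{Xwave}, to first order in $z$ the system \eqref{sys} is the linear ODE
$$\dot\xi=M(\bc,\epsilon)\,\xi.$$
By \eqref{Fwave}, to the same order the Miura transformation is the linear map $\xi\mapsto T\xi$. Formula \eqref{inter} is then the rule for changing variables in a linear ODE.

For a small oscillating wave $\bc+e^{ikx}\xi$, the terms linear in $\xi$ give $\dot\xi=ik\,M(\bc,i\epsilon k)\,\xi$. Taking $\xi$ proportional to $e^{-i\omega t}$, one finds the dispersion relations
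$$\omega_j(k)=-k\,\lambda_j(\bc,i\epsilon k),$$
written in \cite{AL} with $\epsilon=1$. The Miura matrix depends on the wave number only through the product $\epsilon k$, and $\epsilon$ is an indeterminate. This explains why the single exponential $e^x$ detects all of it.

\section{The case of non-invertible substitutions}\label{secN}

In the proof of Theorem \ref{main}, the invertibility of $F_0$ was used only after \eqref{inter} had been established. This leads to the following extension.

\begin{theorem}\label{noninv}
Let $\bu_t=X[\bu]$ and $\bw_t=\tilde X[\bw]$ be systems of type \eqref{sys}, with $n$ and $m$ components respectively. Suppose that \eqref{chain} holds for a substitution of the form \eqref{Miura}, where $F_0$ is now any smooth map between their domains. If the $m\times n$ matrix $T(\bc,p)$ has rank $r$ over $\R((p))$, then $M(\bc,p)$ and $\tilde M(F_0(\bc),p)$ have at least $r$ eigenvalues in common, counted with multiplicity.
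\end{theorem}

\begin{pf}
The derivation of \eqref{inter} is unchanged. By \eqref{inter}, the kernel of $T$ is invariant under $M$ and the image of $T$ is invariant under $\tilde M$. Moreover, $T$ identifies the operator induced by $M$ on $\R((p))^n/\ker T$ with the restriction of $\tilde M$ to the image of $T$. The characteristic polynomial of this operator has degree $r$ and divides the characteristic polynomials of both $M$ and $\tilde M$.
\end{pf}

For example, the Cole--Hopf substitution $w=\epsilon u_x/u$ takes the heat equation $u_t=\epsilon u_{xx}$ to the Burgers equation $w_t=2ww_x+\epsilon w_{xx}$. Here $F_0=0$, so Theorem \ref{main} does not apply at any point. However, for $c\ne0$ we have $T(c,p)=p/c\neq0$, and Theorem \ref{noninv} gives $\tilde M(0,p)=M(c,p)$. Indeed, $\tilde M(w,p)=2w+p$ and $M(u,p)=p$.

\section{Conclusions}\label{secC}

Constants are equilibria of every system \eqref{sys}, and Miura transformations send constants to constants. The Miura matrix is the linearization at such an equilibrium, restricted to the waves $e^x\xi$, and the invariance of its eigenvalues follows from the chain rule.

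Two further matters discussed in \cite{AL} involve the nonlinear terms that our substitution discards, and we have not addressed them.
\begin{itemize}
\item The first is the computation, up to order $\epsilon^2$, of the integrable deformations associated with $B_2$ and $I_2(m)$. Theorem \ref{main} is used there to show that the functional parameters found cannot be removed.
\item The second is the converse statement, that \emph{integrable} systems with the same dispersionless limit and the same Miura invariants are Miura equivalent. It was conjectured for $n=1$ in \cite{ALM} and suggested for systems in \cite{AL}.
\end{itemize}

\end{document}
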